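\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On the localization theorem in integral equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Chang--Skjelbred theorem to integer and finite
coefficients, for torus actions with arbitrary isotropy groups, by
passing to a one-parameter deformation of cohomology. It follows that the
integral equivariant cohomology algebra of every compact Hamiltonian
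manifold, torsion included, is determined by the union of its orbits of
dimension at most one. In the absence of torsion we obtain a closed
formula, which we work out for multiplicity-free spaces.
\end{abstract}

\section{An integral version of the localization theorem}

Let $T$ be a compact torus of dimension $r\geq1$ with weight lattice
$\Lambda$, and let $X$ be a finite $T$-CW complex, for instance a compact
smooth $T$-manifold. Write $X_i$ for the union of the orbits of dimension
at most $i$. Thus $X_0=X^T$, and the {\sl one-skeleton} $X_1$ is the union
of the fixed point sets $X^\Gamma$ of the subtori $\Gamma$ of codimension
one. The inclusion of $X^T$ in $X$ is denoted by $i_T$.

The coefficient ring $k$ is either $\Z$ or $\Z/p^a$ with $p$ prime, and
$S$ is the polynomial ring $H^*_T(pt;k)$. If a Noetherian ring has prime
nilradical, as $S$ does, the {\sl rank} $\rk N$ of a finitely generated
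module $N$ is the length of its localization at the nilradical.

For each prime $\ell$ we construct in Lemma 1 a complex oriented
cohomology theory $h^*=h^*(-;k)$ with
$$h^*(pt)=k[v],\qquad \deg v=-2\ell,$$
which reduces to $H^*(-;k)$ at $v=0$. It is a variant of connective Morava
$K$-theory. Let $h^*_T(X)$ be its value on the Borel construction of $X$,
and set
$$R=h^*_T(pt),\qquad E^*_T(X)=h^*_T(X)[v^{-1}].$$
Then $R/vR=S$. Consider the algebra
$$A=\bigcap_{{\rm codim}\,\Gamma=1}
{\rm Im}\bigl(E^*_T(X^\Gamma)\to E^*_T(X^T)\bigr),$$
and its $R$-submodule $A_+$ generated by the homogeneous elements of
degree less than $2\ell$. Both depend only on the $T$-space $X_1$.

Call $\ell$ {\sl admissible} if $2\ell>\dim X$ and if the number of
components of each isotropy group is prime to $\ell$. This excludes only
finitely many primes.

\begin{theorem}
Assume that

\noindent
(i) the $S$-module $H^*_T(X;k)$ is reflexive, and that

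\noindent
(ii) it has the same rank as $H^*_T(X^T;k)$.

\noindent
Let $\ell$ be an admissible prime such that $H^*_T(X;k)$ is generated in
degrees less than $2\ell$. Then $i_T^*:E^*_T(X)\to E^*_T(X^T)$ is injective
with image $A$. Moreover, $A_+$ is a subalgebra, and there is a natural
isomorphism of graded $S$-algebras
$$H^*_T(X;k)\simeq A_+/vA_+ .$$
For $k=\Z$, these conclusions also hold if (i) and (ii) are assumed for
all the rings $\Z/p^a$ instead of $\Z$.
\end{theorem}

For $k=\Z$, condition (ii) is automatic, by the rational localization
theorem. The last assertion allows torsion; we show in Section 2 that it
applies to all compact Hamiltonian manifolds. If $X$ and $Y$ both satisfy
the assumptions with the same $\ell$, then any equivariant map $X_1\to Y_1$
induces, functorially, a homomorphism of $S$-algebras
$H^*_T(Y;k)\to H^*_T(X;k)$. In particular, {\sl the equivariant homotopy
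type of $X_1$ determines the algebra $H^*_T(X;k)$}.

Over $\Q$ no deformation is needed. If $H^*_T(X;\Q)$ is free, it is the
intersection of the images of the $H^*_T(X^\Gamma;\Q)$: this is the
theorem of Chang and Skjelbred \cite{CS}, in the form given by Brion and
Vergne (\cite{BV}, Theorem 1, where the finiteness assumptions are weaker
than ours). Allday, Franz and Puppe \cite{AFP} showed that the
conclusion is equivalent to reflexivity.

Over $\Z$ the same statement is false. Franz and Puppe \cite{FP1,FP2}
proved it under restrictions on the isotropy groups. Without such
restrictions, there are versions which use fixed point sets of finite
subgroups, and hence more than $X_1$ (see \cite{AF}, Theorem 7.3.4, and
\cite{AFP2}). The closest result to ours is due to Zoller \cite{Z}. He
computes $H^*_T(X;\Z)$ recursively from $X_1$, assuming that this module
is free and that, for every $n$, the fixed point set of the $n$-torsion
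subgroup of $T$ has torsion-free cohomology. He also shows that his
recursion can fail without the second assumption. Theorem 1 removes the
second assumption, weakens the first, and covers spaces with torsion, for
which $i_T^*$ need not be injective in ordinary cohomology.

Condition (ii) is necessary, and (i) is not. In fact, no condition on
$H^*_T(X;k)$ can be both necessary and sufficient (Examples 1 and 2). There
is, however, an exact criterion in the deformed theory. It applies to
every initial part of the Atiyah--Bredon sequence
$$0\to E^*_T(X)\to E^*_T(X_0)\to E^{*+1}_T(X_1,X_0)\to\cdots\to
E^{*+r}_T(X_r,X_{r-1})\to0.\leqno(1)$$
For $\chi\in\Lambda$, let $c(\chi)\in R$ be the Euler class of the
associated line bundle. Call weights {\sl independent} if they are linearly
independent in $\Lambda/\ell\Lambda$. A sequence is {\sl regular} on a
module if each term acts injectively on the quotient by the preceding ones.

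For use in Section 3 we also allow $\ell=1$ when $k=\Z$. In that case $h$
is connective complex $K$-theory, ``independent'' means linearly
independent in $\Lambda$, and $\ell$ is regarded as admissible for every $X$.

\begin{theorem}
Let $X$ be any finite $T$-CW complex, let $\ell$ be admissible and let
$j\geq1$. The following conditions are equivalent:

\noindent
(a) The sequence (1) is exact at its first $j$ terms, starting with
$E^*_T(X)$.

\noindent
(b) For all independent $\chi_1,\ldots,\chi_s$ with $s\leq j$, the sequence
$c(\chi_1),\ldots,c(\chi_s)$ is regular on $E^*_T(X)$.

\noindent
For $j=2$, they hold if and only if $i_T^*$ maps $E^*_T(X)$
isomorphically onto $A$.
\end{theorem}

The proof of Theorem 2 adapts the depth argument of Atiyah (\cite{At},
Lecture 7), as refined in \cite{AFP2}. Atiyah worked in $K$-theory, where
finite isotropy groups do no harm, as noted in \cite{FP2}. The idea of
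reaching ordinary cohomology through Morava $K$-theories of large period
comes from Abouzaid and Blumberg \cite{AB} and from Abouzaid, McLean and
Smith \cite{AMS}. For Hamiltonian manifolds, Bai and Pomerleano \cite{BP}
proved that $i_T^*$ is injective in Morava $K$-theory, and found its image
when $X_1$ is a finite union of two-spheres; see also \cite{HHH}.

\medskip

We begin with the construction of $h$. As usual, $[n](t)$ denotes
multiplication by $n$ in the formal group law, so that
$c(n\chi)=[n](c(\chi))$.

\begin{lemma}
For every prime $\ell$ there are theories $h^*(-;k)$, represented by
associative algebras over the complex cobordism spectrum $MU$, with the
following properties.

\noindent
(a) The ring $h^*(pt)=k[v]$ is a quotient of $MU^*$, and there is a
natural long exact sequence
$$\cdots\to h^{n+2\ell}(Y)\stackrel{v}{\to}h^n(Y)\to H^n(Y;k)\to
h^{n+2\ell+1}(Y)\to\cdots\leqno(2)$$
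in which the map to $H^*(Y;k)$ is multiplicative.

\noindent
(b) The $MU$-module representing $h^*(-;\Z/p^a)$ is the cofibre of
multiplication by $p^a$ on the one representing $h^*(-;\Z)$.

\noindent
(c) If $n\neq0$ is prime to $\ell$, then $[n](t)$ is non-zero modulo every
prime $p$ which is not invertible in $k$.
\end{lemma}

\noindent
{\sl Proof.} By the theorems of Lazard and Quillen (\cite{Ad}, Part II,
\S\S7--8), we have $MU^*=\Z[x_1,x_2,\ldots]$ with $\deg x_i=-2i$. Moreover,
if $q$ is a power of a prime $p$, the part of degree $q$ of the formal
group law is $\pm x_{q-1}((t+u)^q-t^q-u^q)/p$ modulo decomposables. So the
coefficient $b_q$ of $t^q$ in $[p](t)$ is $\pm(p^{q-1}-1)x_{q-1}$ modulo
decomposables.

Define a graded homomorphism $\phi:MU^*\to\Z[v]$ on the $x_i$, by induction
on $i$. Set $\phi(x_\ell)=v$. If $i>\ell$ is a multiple of $\ell$ and
$q=i+1$ is a power of a prime $p$, choose $\phi(x_i)\in\{0,v^{i/\ell}\}$
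such that $\phi(b_q)$ is non-zero modulo $p$. This is possible because
$p^{q-1}-1$ is prime to $p$. Send all other $x_i$ to $0$.

The kernel of $\phi$ is generated by a regular sequence, with one term
$x_i$ or $x_i-x_\ell^{i/\ell}$ for each $i\neq\ell$. Let $h$ be the quotient
of $MU$ by this sequence, with $p^a$ adjoined if $k=\Z/p^a$. The quotient
of $MU$ by any sequence of homogeneous elements of $MU^*$ admits the
structure of an associative $MU$-algebra \cite{HW}. The cofibre of $v$ on
$h$ is the zeroth Postnikov section of $h$. This gives (a) and (b).

Any prime $p\neq\ell$ has a power $q>\ell+1$ with $q\equiv1\pmod\ell$, so
that $[p](t)$ is non-zero modulo $p$. The same holds for $[n](t)=nt+\cdots$
whenever $p\nmid n$. Over a domain, a composite of non-zero series without
constant term is non-zero. This proves (c). \hfill$\Box$

\smallskip

Assertions (a) and (c) also hold for $\ell=1$, where
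$[n](t)=((1+vt)^n-1)/v$. From now on, $\ell$ is admissible.

We collect some facts about $R$ and $R'=R[v^{-1}]$. If $t_1,\ldots,t_r$ are
the Euler classes of a basis of $\Lambda$, then
$R=k[v][[t_1,\ldots,t_r]]$ in the graded sense: its elements are finite
sums of homogeneous series. It is a quotient of $MU^*(BT)$, so it is
commutative and acts centrally on $h^*_T(X)$. Its degree zero part $R^0$ is
a quotient of the power series ring over $k$ on the monomials $vt^\alpha$
with $|\alpha|=\ell$, and $R=R^0[v,t_1,\ldots,t_r]$. Hence $R$ is
Noetherian. The Borel construction of an orbit is an iterated circle bundle
over $BT$. By the Gysin sequences and induction on cells, $h^*_T(Y,Z)$ is
therefore a finitely generated $R$-module for every finite $T$-CW pair. By
the formal group law, the ideal generated by the Euler classes of a family
of weights depends only on the subgroup which they span.

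An element of $R^0=R'^0$ with constant term $1$ is invertible. Thus every
proper homogeneous ideal of $R$, resp. $R'$, lies in one of the primes
$$\n_p=(p,v,t_1,\ldots,t_r)R,\qquad\mbox{resp.}\qquad
\m_p=(p,t_1,\ldots,t_r)R',$$
where $p$ is not invertible in $k$. So a homogeneous element of a graded
module is zero as soon as it vanishes in the localizations at these primes.
For $k=\Z$, Krull's intersection theorem and Lemma 1(b) then give:

\smallskip\noindent
$(*)$ {\sl A homogeneous class in $h^*_T(Y,Z;\Z)$ or $E^*_T(Y,Z;\Z)$ is
zero if its reductions to all coefficient rings $\Z/p^a$ are zero.}

\smallskip

For an ideal $I$ of $R'$ and a finitely generated module $N$, let
$\grade(I,N)$ be the least $b$ such that ${\rm Ext}^b(R'/I,N)\neq0$, or
$\infty$ if there is none. It is the infimum of $\depth N_\q$ over the
primes $\q\supset I$, the zero module having infinite depth. If $I$ is
generated by $s$ elements, then $\grade(I,N)\geq s$ exactly when their
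Koszul homology on $N$ vanishes in positive degrees (\cite{BH}, 1.2.10 and
1.6.17). Applying this to all initial segments of a sequence, we see that
condition (b) of Theorem 2 is equivalent to:

\smallskip\noindent
(b$'$) {\sl $\grade(I,E^*_T(X))\geq s$ whenever $I$ is generated by the
Euler classes of $s\leq j$ independent weights.}

\smallskip

Set $N^i=E^*_T(X,X_{i-1})$ and $C^i=E^*_T(X_i,X_{i-1})$, where $X_{-1}$ is
empty. The fixed point sets of two distinct subtori of codimension $i$ meet
inside $X_{i-1}$, whence
$$C^i=\bigoplus_{{\rm codim}\,\Gamma=i}
E^*_T(X^\Gamma,X^\Gamma\cap X_{i-1}).\leqno(3)$$

\begin{lemma}
(a) Every prime in the support of $N^i$ contains the Euler classes of $i$
independent weights.

\noindent
(b) If $I\subset R'$ is generated by the Euler classes of $s$ independent
weights, then $\grade(I,C^i)\geq s-i$. In particular, $I$ has height at
least $s$.
\end{lemma}

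\noindent
{\sl Proof.} (a) By induction on cells, such a prime is in the support of
$E^*_T(T/H)$ for some isotropy group $H$ of codimension at least $i$. Let
$L\subset\Lambda$ consist of the weights which are trivial on $H$. Their
Euler classes annihilate $E^*_T(T/H)$. The rank of $L$ is at least $i$, and
the torsion subgroup of $\Lambda/L$ has order $|\pi_0(H)|$. By
admissibility, any basis of $L$ is independent.

(b) We may assume $s>i$. Consider a summand $E^*_T(Y,Z)$ of (3), with
$Y=X^\Gamma$. Choose the basis of $\Lambda$ so that its first $i$ elements
vanish on $\Gamma$, and set $R_0=h^*_{T/\Gamma}(pt)$. Since $\Gamma$ is a
direct factor of $T$ which acts trivially on $Y$, we have
$$h^*_T(Y,Z)=h^*_{T/\Gamma}(Y,Z)[[t_{i+1},\ldots,t_r]].$$
The functor $Q\mapsto Q[[t_{i+1},\ldots,t_r]]$ is exact on graded
$R_0$-modules, and hence agrees with $R\otimes_{R_0}-$ on finitely
generated ones. Fix $p$, set $B=R'_{\m_p}$, and let $B_0$ be the
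localization of $R_0$ at $(p,t_1,\ldots,t_i)$. It follows that
$E^*_T(Y,Z)_{\m_p}=B\otimes_{B_0}Q$ for a finitely generated $B_0$-module
$Q$. It also follows, by the local criterion for flatness, that $B$ is flat
over $B_0$.

The closed fibre $\bar B=B/(p,t_1,\ldots,t_i)$ is a regular local ring with
completion $\F_p(v)[[t_{i+1},\ldots,t_r]]$, and $c(\chi)$ maps to the Euler
class of $\chi|_\Gamma$ in it. Among our $s$ weights, select $s-i$ with
independent restrictions to $\Gamma$. The lattice spanned by these
restrictions has a basis $n_1\eta_1,\ldots,n_{s-i}\eta_{s-i}$, where the
$\eta_b$ are part of a basis of the weight lattice of $\Gamma$, and the
$n_b$ are non-zero and prime to $\ell$. The $c(\eta_b)$ are part of a
regular system of parameters of $\bar B$. By Lemma 1(c), each
$c(n_b\eta_b)$ is a power of $c(\eta_b)$ times a unit of $\bar B$.

So the $s-i$ selected Euler classes generate an ideal of height $s-i$ in
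$\bar B$, and form a regular sequence there. By flatness they are regular
on $B\otimes_{B_0}Q$ (\cite{BH}, 1.2.17). As this holds for all $p$, they
are regular on $E^*_T(Y,Z)$. The assertion on heights is the case where $X$
is a point and $i=0$. \hfill$\Box$

\smallskip

\noindent
{\sl Proof of Theorem 2.} We omit degree shifts. Let $\rho_i:N^i\to C^i$
be the restriction. When it is injective, we have an exact sequence
$$0\to N^i\to C^i\to N^{i+1}\to0.\leqno(4)$$
The differential of (1) is the composite $C^i\to N^{i+1}\to C^{i+1}$. By
induction on $j$, condition (a) therefore means that
$\rho_0,\ldots,\rho_{j-1}$ are injective.

Assume this, and let $I$ and $s\geq1$ be as in (b$'$). As $N^{s-1}$ embeds
in $C^{s-1}$, Lemma 2(b) gives $\grade(I,N^{s-1})\geq1$. By (4), Lemma 2(b)
and descending induction, $\grade(I,N^i)\geq s-i$ for all $i<s$. The case
$i=0$ is (b$'$).

Conversely, assume (b$'$), and suppose that $\rho_n$ is the first
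non-injective map, with $n<j$. Let $\q$ be an associated prime of its
kernel. This kernel is a quotient of $N^{n+1}$. By Lemma 2(a), $\q$
contains an ideal $I$ generated by the Euler classes of $n+1$ independent
weights. Then $\grade(I,N^n)=0$. But $\grade(I,N^0)\geq n+1$, so (4) and
Lemma 2(b) give $\grade(I,N^i)\geq n+1-i$ for $i\leq n$. This is a
contradiction.

Finally, (3) shows that $A$ is the kernel of $C^0\to C^1$. This proves the
assertion for $j=2$. \hfill$\Box$

\smallskip

It remains to relate $E^*_T(X)$ to ordinary cohomology. Set $M=h^*_T(X)$,
and write $N[u]$ for the kernel of an element $u$ on a module $N$. By (2),
there is an exact sequence of $S$-modules
$$0\to M/vM\to H^*_T(X;k)\to M[v]\to0.\leqno(5)$$

Let $B$ be a Noetherian ring with prime nilradical $\mathfrak o$, and let
$u\notin\mathfrak o$ be such that $\p=\mathfrak o+uB$ is prime. For any
finitely generated $B$-module $N$ we have
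$$\rk_BN=\rk_{B/uB}(N/uN)-\rk_{B/uB}N[u].\leqno(6)$$
Indeed, both sides are additive functions of the $B_\p$-module $N_\p$, and
they agree on the discrete valuation ring $B_\p/\mathfrak oB_\p$ and on its
residue field.

\begin{lemma}
We have $\rk M=\rk H^*_T(X^T;k)$, and
$$\rk H^*_T(X;k)=\rk H^*_T(X^T;k)+2\,\rk_S M[v].$$
\end{lemma}

\noindent
{\sl Proof.} By (5) and (6),
$$\rk H^*_T(X;k)=\rk M+2\,\rk_S M[v].$$
By Lemma 2, the module $N^1=E^*_T(X,X^T)$ has rank zero, so that
$\rk M=\rk h^*_T(X^T)$. Applying the displayed formula to $X^T$, we are
reduced to showing that the kernel of $v$ on
$h^*_T(X^T)=h^*(X^T)[[t_1,\ldots,t_r]]$ has rank zero over $S$.

If $Y$ is a finite complex of dimension less than $2\ell$, then $h^n(Y)=0$
for $n\geq2\ell$, so $v$ is injective on $h^*(Y)$ by (2). This settles the
case where $\ell$ is prime. If $\ell=1$, the kernel of $v$ on $h^*(X^T)$ is
a quotient of $H^*(X^T;\Z)$ which vanishes rationally. So it is killed by a
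positive integer, which suffices as $k=\Z$. \hfill$\Box$

\smallskip

Say that an $S$-module $N$ satisfies $(S_j)$ if
$\depth N_\p\geq\min(j,\hgt\p)$ for all primes $\p$. A finitely generated
reflexive module is the kernel of a map of free modules, and $S$ is
Cohen--Macaulay; hence such a module satisfies $(S_2)$.

\begin{lemma}
Assume that $H^*_T(X;k)$ satisfies (ii) and $(S_j)$, where $j\geq1$. Then
$v$ is injective on $M$, and the conditions of Theorem 2 hold.
\end{lemma}

\noindent
{\sl Proof.} Let $U\subset M$ be the submodule of elements killed by a
power of $v$, and let $\p\subset R$ be generated by $v$ and the nilradical.
By Lemma 3 and (ii), we have $M[v]_\p=0$, and hence $U_\p=0$. As
$U\cap vM=vU$, the sequence (5) identifies $U/vU$ with a submodule of
$H^*_T(X;k)$ of rank zero. By $(S_1)$, the only possible associated prime
of $H^*_T(X;k)$ is the nilradical, so this submodule is zero. Thus $U=vU$.
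Since $U$ is finitely generated, a power of $v$ kills it, and $U=0$. It
follows that $M/vM=H^*_T(X;k)$.

Let $\q$ be a prime of $R$ contained in $(p,t_1,\ldots,t_r)$. Choose a
prime $\q'\subset\n_p$ which is minimal over $\q+vR$. Then
$R_{\q'}/\q R_{\q'}$ has dimension one, and
$\hgt(\q'/vR)\geq\hgt\q'-1\geq\hgt\q$. Depth drops by at most one from $\q'$
to $\q$ (\cite{Mat}, Theorem 17.1). Therefore
$$\depth M_\q\geq\depth M_{\q'}-1=\depth\,(M/vM)_{\q'}\geq\min(j,\hgt\q).$$
Now let $I$ and $s$ be as in (b$'$). By Lemma 2(b), all primes containing
$I$ have height at least $s$. So for $b<s$, the graded module
${\rm Ext}^b(R'/I,E^*_T(X))$ vanishes at every $\m_p$, and hence is zero.
\hfill$\Box$

\smallskip

\noindent
{\sl Proof of Theorem 1.} Under (i) and (ii), Lemma 4 with $j=2$ shows that
$M[v]=0$, and that the maps $N^1\to N^0$ and $N^2\to N^1$ are zero. If
these three statements hold for all rings $\Z/p^a$, then they hold for $\Z$
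by $(*)$. So under either set of assumptions, $i_T^*$ is an isomorphism of
$M[v^{-1}]$ onto $A$, the algebra $M$ embeds in $M[v^{-1}]$, and
$M/vM=H^*_T(X;k)$.

It remains to see that $i_T^*M=A_+$. For $n<2\ell$, the map
$v:M^n\to M^{n-2\ell}$ is bijective by (2). Thus $M$ and $M[v^{-1}]$
coincide in degrees less than $2\ell$. The elements of these degrees
generate $M/vM$ by assumption. Hence they generate $M$, by Nakayama's lemma
at each $\n_p$. \hfill$\Box$

\smallskip

\noindent
{\sl Example 1 (the rank condition).} For any $X$ and any admissible prime
$\ell$, the module $A_+$ lies in $h^*_T(X^T)$, on which $v$ is injective.
By (6), the rank of $A_+/vA_+$ is at most that of $H^*_T(X^T;k)$. In view
of Lemma 3, condition (ii) is necessary in Theorem 1.

It does not follow from equivariant formality. Let $r\geq2$, and let $Y$ be
the quotient of $T$ by its $p$-torsion subgroup. Then $H^*_T(Y;\F_p)$ is
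free of rank $2^r$ and surjects onto $H^*(Y;\F_p)$, but $Y_1$ is empty.
Next, let $X$ be the smash product of $Y_+$ with the Moore space
$S^1\cup_pD^2$, on which $T$ acts trivially. The reduced integral
cohomology of $X$, equivariant or not, is the mod $p$ cohomology of $Y$
shifted by two. So $H^*_T(X;\Z)$ surjects onto $H^*(X;\Z)\neq\Z$, although
$X_1$ is a point.

\smallskip

\noindent
{\sl Example 2 (reflexivity).} Let $k=\F_p$, and let $\Lambda$ have basis
$\epsilon_1,\epsilon_2,\epsilon_3$. Let $T$ rotate the factors of
$P=S^2\times S^2\times S^2$ with weights $\epsilon_1,\epsilon_2,\chi$, where
$\chi$ is either $p\epsilon_3$ or $p\epsilon_1$. Varying an example of
\cite{AFP}, we remove small open invariant balls around two opposite fixed
points, and call the result $X$.

Let $c_1,c_2,c_3$ be the Euler classes of the three weights. Then
$$h^*_T(P)=R[y_1,y_2,y_3]/(y_i^2-c_iy_i),$$
and the Thom classes of the two points are $y_1y_2y_3$ and
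$\prod(y_i-c_i)$, up to units. They are linearly independent, even modulo
$v$. So $M$ is the cokernel of an injection $R\to R^7$ whose entries
generate the ideal $J=(c_1,c_2,c_3)$, and $H^*_T(X;\F_p)=M/vM$. By (5),
$M[v]=0$. The algebra $H^*_T(X;\F_p)$ and its map to $H^*_T(X^T;\F_p)$
depend only on the weights modulo $p$, so they are the same for both
choices of $\chi$.

At a prime $\q\subset\m_p$, the module $E^*_T(X)$ is free if
$\q\not\supset J$, and has depth $\hgt\q-1$ otherwise. If
$\chi=p\epsilon_3$, then $JR'$ has height three, so (b$'$) holds for $j=2$.
The conclusions of Theorem 1 follow for all large $\ell$. If
$\chi=p\epsilon_1$, the depth at $(t_1,t_2)$ is one, and they fail for every
admissible $\ell$. Thus their validity cannot be read off from
$H^*_T(X;k)\to H^*_T(X^T;k)$.

\section{Cohomology of Hamiltonian manifolds}

We now give a numerical criterion which implies the assumptions of
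Theorem 1, and which involves only non-equivariant cohomology.

\begin{theorem}
Let $\ell$ be an admissible prime.

\noindent
(a) If $k$ is finite, then $|H^*(X^T;k)|\leq|H^*(X;k)|$. Equality holds if
and only if the whole sequence (1) is exact.

\noindent
(b) Assume either that $k$ is finite and equality holds in (a), or that
$k=\Z$ and $H^*(X;\Z)\simeq H^*(X^T;\Z)$ as ungraded groups. Then Theorem 1
applies, and there are isomorphisms of graded algebras
$$H^*_T(X;k)\simeq A_+/vA_+,\qquad
H^*(X;k)\simeq A_+/(v,t_1,\ldots,t_r)A_+ .$$
(c) Every compact Hamiltonian $T$-manifold satisfies the assumption of (b),
for every $k$.
\end{theorem}

\noindent
{\sl Remarks.}
1) Hence the one-skeleton determines the rings $H^*_T(X;\Z)$ and
$H^*(X;\Z)$ for all compact Hamiltonian manifolds, among them all smooth
complex projective varieties with an algebraic torus action. Zoller
\cite{Z} obtained this when $H^*(X;\Z)$ has no torsion.

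\smallskip\noindent
2) The deformation detects torsion as follows. Let $X=Z\times S^2$, where a
circle acts trivially on $Z$ and with weight $p$ on the sphere. Let
$\tau\in H^*(Z;\Z)$ have order $p$. The product of $\tau$ with the class of
a pole is non-zero in $H^*_T(X;\Z)$, but it restricts to $(pt\,\tau,0)=0$
on the fixed point set. In the theory $h$, it restricts to
$([p](t)\,\tau,0)\neq0$.

\smallskip\noindent
3) Under (b), the integral Chern classes of an equivariant complex vector
bundle depend only on its restriction to $X^T$. Indeed, they lift to Chern
classes in $h^*_T(X)$, where $i_T^*$ is injective.

\smallskip\noindent
4) The proof of (c) is Frankel's argument \cite{Fr}, with $\Z/p^a$ in place
of a field. Along the way we recover the surjectivity of
$H^*_T(X;\Z)\to H^*(X;\Z)$, which Bai and Pomerleano \cite{BP} deduced from
the theory of pseudo-holomorphic curves.

\smallskip

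\noindent
{\sl Proof.} Let $k=\Z/p^a$, and let $\lambda(Y)$ be the length of
$H^*(Y;k)$. The Serre spectral sequence of the Borel fibration consists of
$S$-modules, and its second page is $H^*(X;k)\otimes_kS$. Together with
Lemma 3, this gives
$$\lambda(X^T)=\rk H^*_T(X^T;k)\leq\rk H^*_T(X;k)\leq\lambda(X).$$

Suppose that $\lambda(X^T)=\lambda(X)$. Then (ii) holds. Any non-zero
submodule of the second page has positive rank, so the spectral sequence
degenerates. Therefore $H^*_T(X;k)$ is generated in degrees at most
$\dim X$, its quotient by $t_1,\ldots,t_r$ is $H^*(X;k)$, and it has a
finite filtration whose quotients are shifts of $S/pS$. Hence it satisfies
$(S_j)$ for all $j$. As $S$ is Gorenstein, it is reflexive (\cite{BH},
3.3.10). This proves (b) for finite $k$, and Lemma 4 shows that (1) is
exact.

Conversely, if (1) is exact, then $t_1,\ldots,t_r$ is regular on $E^*_T(X)$
by Theorem 2. By the Gysin sequences, the quotient is $h^*(X)[v^{-1}]$.
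Apply (6) to $t_1,\ldots,t_r$ in turn, and then to $v$, which is injective
on $h^*(X)$ because $\dim X<2\ell$. With Lemma 3 we get
$$\lambda(X^T)=\rk_{R'}E^*_T(X)=\rk_{k[v]}h^*(X)=\lambda(X).$$
This proves (a).

If $H^*(Y;\Z)$ has rank $b$ and $p$-primary torsion
$\bigoplus_i\Z/p^{e_i}$, then $H^*(Y;\Z/p^a)$ has length
$ab+2\sum_i\min(a,e_i)$. These numbers determine $b$ and the $e_i$. So
$H^*(X;\Z)\simeq H^*(X^T;\Z)$ if and only if equality holds in (a) for all
finite $k$. In that case (i) and (ii) hold for all finite $k$. The integral
Serre spectral sequence degenerates as well: the values of a first non-zero
differential would vanish modulo all prime powers, which is impossible in
$H^*(X;\Z)\otimes S$. Now the last assertion of Theorem 1 gives (b) for
$k=\Z$.

Finally, let $X$ be compact and Hamiltonian. A generic component of the
moment map is a Morse--Bott function with critical set $X^T$. Its negative
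normal bundles are complex, and hence oriented. The exact sequences of the
sublevel sets and the Thom isomorphism give
$\lambda(X)\leq\lambda(X^T)$ for every finite $k$. With (a), this proves
(c). \hfill$\Box$

\section{Integral cohomology of multiplicity-free spaces}

When there is no torsion, the theory $h$ can be replaced by equivariant
$K$-theory, and the result becomes explicit. Set
$$D=\bigcap_{{\rm codim}\,\Gamma=1}
{\rm Im}\bigl(K^*_T(X^\Gamma)\to K^*_T(X^T)\bigr).$$
Any $\xi\in K^*_T(X^T)$ has a Chern character
$\ch\xi\in\prod_nH^n_T(X^T;\Q)$. The {\sl initial form} of $\xi$ is the
non-zero component of $\ch\xi$ of lowest degree, or $0$ if $\ch\xi=0$. When
$X^T$ is finite, $\xi$ is a family of elements of the group ring
$\Z[\Lambda]$, and $\ch$ replaces each basis element $e^\chi$ by the series
$\exp\chi$. The lowest degree is then taken over the whole family.

\begin{theorem}
If $H^*_T(X;\Z)$ is reflexive, then it embeds in $H^*_T(X^T;\Q)$. The
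homogeneous elements of its image are exactly the initial forms of the
elements of $D$.
\end{theorem}

Now let $G$ be a compact connected Lie group with maximal torus $T$. Let
$X$ be a compact Hamiltonian $G$-manifold which is {\sl multiplicity-free}:
the moment map separates the $G$-orbits. We use the following description
from \cite{BV}, \S2, which rests on the classification of Iglesias and
Audin in dimension four. The set $X^T$ is finite. For $\Gamma$ of
codimension one, each component $Y$ of $X^\Gamma$ is either a point, or is
$T$-equivariantly diffeomorphic to one of the following:

\smallskip\noindent
(I) A line $\PP(\C_0\oplus\C_\chi)$, with fixed points $y,z$.

\smallskip\noindent
(II) A plane $\PP(\C_{-\chi}\oplus\C_0\oplus\C_\chi)$, with fixed points
$y,z,y'$ in this order.

\smallskip\noindent
(III) A ruled surface $\PP(\C\oplus L)$ over $\PP(\C_0\oplus\C_\alpha)$,
where $\alpha$ is a root and the line bundle $L$ has weights $\chi,-\chi$
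at the two fixed points. Over these lie the points $y,y'$ of the section
$\PP(\C)$ and the points $z,z'$ of the section $\PP(L)$.

\smallskip\noindent
Here $\chi$ is a non-zero weight, which need not be primitive. The diagonal
action on $\PP^1\times\PP^1$ falls under (III), with $L$ the tangent
bundle.

\begin{theorem}
For $X$ multiplicity-free, $H^*_T(X;\Z)$ is the subring of
$\prod_{x\in X^T}S$ spanned by the initial forms of the families
$(f_x)\in\prod_{x\in X^T}\Z[\Lambda]$ which satisfy, for each component $Y$
of type (I), (II) or (III), the congruence
$$f_y\equiv f_z\pmod{1-e^\chi},$$
together with, in type (II),
$$f_{y'}-(1+e^\chi)f_z+e^\chi f_y\equiv0\pmod{(1-e^\chi)(1-e^{2\chi})},$$
and, in type (III),
$$f_y\equiv f_{y'}\pmod{1-e^\alpha},$$
$$f_z-f_y+e^\chi(f_{z'}-f_{y'})\equiv0\pmod{(1-e^\chi)(1-e^\alpha)}.$$
The ring $H^*(X;\Z)$ is its quotient by the ideal generated by $\Lambda$.
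\end{theorem}

\noindent
{\sl Remarks.}
1) Theorem 5 is an integral form of the congruences (1), (2), (3) of
\cite{BV}. For smooth projective spherical varieties, congruences
describing the equivariant $K$-theory were given by Banerjee and Can
\cite{BC}.

\smallskip\noindent
2) Let $X$ be any space with $H^*_T(X;\Z)$ reflexive, whose one-skeleton is
a graph of two-spheres with vertex set $X^T$. Theorem 4 describes
$H^*_T(X;\Z)$ by the congruences of type (I), one for each edge. This
applies to all integer GKM manifolds in the sense of \cite{Z}. It replaces
the recursion of that paper by a closed formula, and needs no assumption on
the fixed point sets of finite subgroups.

\smallskip

\noindent
{\sl Proof of Theorem 4.} The first assertion follows from the rational
localization theorem, since $H^*_T(X;\Z)$ is a torsion-free $S$-module.

Take $\ell=1$. Connective and periodic $K$-theory of spaces agree in
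degrees at most zero, so $E^*_T$ is the $K$-theory of the Borel
construction. By Lemma 4 and Theorem 2, $v$ is injective on $M$, we have
$M/vM=H^*_T(X;\Z)$, and $i_T^*$ identifies $M[v^{-1}]$ with $A$.

For $y\in M^n$, the class $\ch y$ has no component of degree less than $n$,
and its component of degree $n$ is the image of $y$ in $H^n_T(X;\Q)$. If
$y\notin vM$, this image remains non-zero on $X^T$, so it is the initial
form of $i_T^*y$. Multiplication by the Bott element $v$ does not change
the Chern character. By Krull's theorem at the $\n_p$, every non-zero
homogeneous element of $M[v^{-1}]$ has the form $v^by$ with $b\in\Z$ and
$y\in M\setminus vM$. Thus the initial forms of elements of $A$ are exactly
the homogeneous elements of the image of $H^*_T(X;\Z)$.

It remains to replace $A$ by $D$; we use periodicity to grade $A$ modulo
two. Let $J$ be the augmentation ideal of $\Z[\Lambda]$. By the
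Atiyah--Segal theorem \cite{AS}, for a finite $T$-CW pair, $E^*_T$ is the
$J$-adic completion of the finitely generated module $K^*_T$. Now $D$ is
the kernel of $K^*_T(X^T)\to K^{*+1}_T(X_1,X^T)$, and completion is exact.
So $A$ is the completion of $D$, and every element of $A$ is congruent
modulo $J^nA$ to the image of an element of $D$, for every $n$. The Chern
character of $J^nA$ vanishes in degrees less than $2n$. Hence $A$ and $D$
have the same initial forms. \hfill$\Box$

\smallskip

\noindent
{\sl Proof of Theorem 5.} By Theorem 3 and its proof, the group $H^*(X;\Z)$
is free and the Serre spectral sequence degenerates. So $H^*_T(X;\Z)$ is a
free $S$-module, with quotient $H^*(X;\Z)$ as stated. By Theorem 4, we need
only find the image of $K^*_T(Y)$ in $K^*_T(Y^T)$ for each $Y$. We use the
projective bundle theorem, and write $\xi$ for the class of the
tautological line bundle.

In type (I), a basis over $\Z[\Lambda]$ is $1$, $1-\xi$. This gives the
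first congruence.

In type (II), $\xi$ takes the values $e^{-\chi},1,e^\chi$ at $y,z,y'$. A
general class is
$$f=a_0+a_1(\xi-e^{-\chi})+a_2(\xi-e^{-\chi})(\xi-1)$$
with arbitrary $a_i\in\Z[\Lambda]$. Then $f_y=a_0$,
$f_z-f_y=a_1(1-e^{-\chi})$, and
$$f_{y'}-(1+e^\chi)f_z+e^\chi f_y=a_2(e^\chi-e^{-\chi})(e^\chi-1).$$
So the image is defined by the two stated congruences.

In type (III), a general class is $f=a+g(1-\xi)$, where $a$ and $g$ come
from the base. By type (I), each of them is an arbitrary pair of elements
congruent modulo $1-e^\alpha$. The first pair is $(f_y,f_{y'})$. If the
second is $(g_0,g_1)$, then $f_z-f_y=g_0(1-e^\chi)$ and
$f_{z'}-f_{y'}=g_1(1-e^{-\chi})$. Thus
$$f_z-f_y+e^\chi(f_{z'}-f_{y'})=(g_0-g_1)(1-e^\chi),$$
and the image is defined by the three stated congruences. \hfill$\Box$

\smallskip

\noindent
{\sl Example 3 (spheres).} Let $X$ be the one-point compactification of
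$\C_{\chi_1}\oplus\cdots\oplus\C_{\chi_n}$, where the $\chi_i$ are non-zero
and pairwise non-proportional. The elements $1-e^{\chi_i}$ are pairwise
coprime in $\Z[\Lambda]$, even if the $\chi_i$ have a common integer
factor. So $D$ consists of the pairs congruent modulo
$\prod(1-e^{\chi_i})$, and its initial forms span the pairs in $S\times S$
congruent modulo $\prod\chi_i$. The intersection of the images of the
$H^*_T(X^\Gamma;\Z)$ imposes only the least common multiple of the
$\chi_i$. For the weights $p^2\epsilon_1$, $p^2\epsilon_2$, $pq\epsilon_3$
with $p\neq q$ prime, which are treated by recursion in \cite{Z}, the two
moduli are $p^5q\,\epsilon_1\epsilon_2\epsilon_3$ and
$p^2q\,\epsilon_1\epsilon_2\epsilon_3$.

\begin{thebibliography}{99}

\bibitem{AB} M. Abouzaid and A. J. Blumberg, Arnold conjecture and Morava
$K$-theory, arXiv:2103.01507.

\bibitem{AMS} M. Abouzaid, M. McLean and I. Smith, Complex cobordism,
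Hamiltonian loops and global Kuranishi charts, arXiv:2110.14320.

\bibitem{Ad} J. F. Adams, {\sl Stable homotopy and generalised homology},
University of Chicago Press, 1974.

\bibitem{AFP} C. Allday, M. Franz and V. Puppe, Equivariant cohomology,
syzygies and orbit structure, Trans. Amer. Math. Soc. 366 (2014),
6567--6589.

\bibitem{AFP2} C. Allday, M. Franz and V. Puppe, Syzygies in equivariant
cohomology in positive characteristic, Forum Math. 33 (2021), 547--567.

\bibitem{AF} D. Anderson and W. Fulton, {\sl Equivariant cohomology in
algebraic geometry}, Cambridge University Press, 2024.

\bibitem{At} M. F. Atiyah, {\sl Elliptic operators and compact groups},
Lecture Notes in Math. 401, Springer, 1974.

\bibitem{AS} M. F. Atiyah and G. B. Segal, Equivariant $K$-theory and
completion, J. Differential Geom. 3 (1969), 1--18.

\bibitem{BP} S. Bai and D. Pomerleano, Equivariant formality in
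complex-oriented theories, arXiv:2405.05821.

\bibitem{BC} S. Banerjee and M. B. Can, Equivariant $K$-theory of smooth
projective spherical varieties, arXiv:1603.04926.

\bibitem{BV} M. Brion and M. Vergne, On the localization theorem in
equivariant cohomology, arXiv:dg-ga/9711003.

\bibitem{BH} W. Bruns and J. Herzog, {\sl Cohen--Macaulay rings},
Cambridge University Press, 1993.

\bibitem{CS} T. Chang and T. Skjelbred, The topological Schur lemma and
related results, Ann. of Math. 100 (1974), 307--321.

\bibitem{Fr} T. Frankel, Fixed points and torsion on K\"ahler manifolds,
Ann. of Math. 70 (1959), 1--8.

\bibitem{FP1} M. Franz and V. Puppe, Exact cohomology sequences with
integral coefficients for torus actions, Transform. Groups 12 (2007),
65--76.

\bibitem{FP2} M. Franz and V. Puppe, Exact sequences for equivariantly
formal spaces, arXiv:math/0307112.

\bibitem{HW} J. Hahn and D. Wilson, Quotients of even rings,
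arXiv:1809.04723.

\bibitem{HHH} M. Harada, A. Henriques and T. S. Holm, Computation of
generalized equivariant cohomologies of Kac--Moody flag varieties, Adv.
Math. 197 (2005), 198--221.

\bibitem{Mat} H. Matsumura, {\sl Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem{Z} L. Zoller, On integral Chang--Skjelbred computations with
disconnected isotropy groups, arXiv:2407.03052.

\end{thebibliography}

\end{document}
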